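\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Cutoff for hypoelliptic diffusions]{The cutoff phenomenon for subelliptic and kinetic diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For elliptic diffusions with non-negative curvature, Salez proved that the convergence to equilibrium is abrupt as soon as the mixing time is much larger than the relaxation time. We show that this criterion remains valid for subelliptic operators satisfying a generalized curvature dimension inequality. For the kinetic Langevin operator with friction $\gamma$, we show that it is valid for all potentials with $m\le\nabla^2U\le M$ if and only if $\gamma\ge\sqrt M-\sqrt m$.
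\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results and examples}

The cutoff phenomenon, discovered in the study of card shuffling (see \cite{AD}), is the abrupt convergence to equilibrium of a sequence of Markov processes. Peres proposed that it should occur whenever the mixing time is much larger than the relaxation time. This \emph{product condition} is the right one for reversible processes in $L^p$, $p>1$ \cite{CS}, but in total variation it is not sufficient in general (see \cite[Chapter 18]{LP}). For diffusions, cutoff was first obtained on symmetric examples \cite{SC,Me}. Salez \cite{S} then proved that the product condition implies cutoff for all diffusions with non-negative Bakry-\'Emery curvature. A transport proof was given in \cite{PS1}, some negative curvature is allowed in \cite{P}, and a local form of the product condition is shown to imply cutoff in \cite{PS2}. However, the Bakry-\'Emery curvature is $-\infty$ for the sub-Laplacian of the Heisenberg group, and also for the kinetic Langevin operator, whose carr\'e du champ vanishes on all functions of the position. For the latter, cutoff is known in the small noise limit with a fixed potential \cite{LRS}. To our knowledge, the validity of the product condition has remained open for both classes of operators. We settle this question here, using the interpolation between horizontal and vertical gradients by which Baudoin and Bonnefont \cite{BB} obtained their reverse log-Sobolev inequality.

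\medskip

We first fix the notation. Let $L$ be a diffusion operator on a manifold $\M$, with Markov semigroup $P_t$, invariant probability measure $\mu$ and carr\'e du champ $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$. We write $\Gamma(f)=\Gamma(f,f)$, and similarly for other bilinear forms. For $x\in\M$ we set
\[
d_x(t)=\sup_{A}|P_t\mathbf 1_A(x)-\mu(A)|,\qquad t_x(\eps)=\inf\{t\ge0:\ d_x(t)\le\eps\},
\]
and $\tmix(\eps)=\sup_xt_x(\eps)$. The relaxation time is
\[
\tau=\inf\left\{t\ge 0:\ \|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le e^{-1}\right\}.
\]
When $L$ is symmetric, $\tau$ is the inverse of the spectral gap.

\begin{definition}
A sequence of diffusions with given starting points satisfies the \emph{product condition} if $t_x(1/4)/\tau\to\infty$. It has \emph{cutoff} if $t_x(\eps)/t_x(1-\eps)\to1$ for every $\eps\in(0,1/2)$. The \emph{worst case} versions of these properties are obtained by replacing $t_x$ with $\tmix$.
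\end{definition}

Two classes of operators will be considered. The first one is that of \cite{BG,BB}, on a compact connected manifold. There $\mu$ is smooth, $L$ is symmetric and locally subelliptic, and any two points are joined by a subunit curve. We are also given a smooth non-negative symmetric bilinear form $\Gamma^Z$, which is a derivation in each argument and satisfies $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$. With
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma^Z_2(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf),
\]
the generalized curvature dimension inequality $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$, where $\rho_2>0$ and $\kappa\ge0$, reads
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f),\qquad f\in C^\infty(\M),\ \nu>0.
\end{equation}
The second class consists of the kinetic Langevin operators on $\R^n\times\R^n$,
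\begin{equation}\label{kin}
L=v\cdot\nabla_x-(\nabla U(x)+\gamma v)\cdot\nabla_v+\gamma\Delta_v,\qquad d\mu\propto e^{-U(x)-|v|^2/2}\,dx\,dv.
\end{equation}
Here $\gamma>0$, $U$ is smooth, $e^{-U}$ is integrable, and $m\le\nabla^2U\le M$ for some constants $0\le m\le M$.

\medskip

Section 2 explains how a reverse log-Sobolev inequality bounds the mixing window $t_x(\eps)-t_x(1-\eps)$. In Section 3 we deduce the following subelliptic version of the theorem of Salez.

\begin{theorem}\label{T1}
Assume that $\M$ is compact and that $L$ satisfies $\mathrm{CD}(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1\ge0$. Let $x\in\M$, $0<\eps<1/2$, and set
\[
\theta=1+\frac\kappa{\rho_2},\qquad\alpha=\frac{\kappa+\rho_2}{3\kappa+2\rho_2}\in\Big(\frac13,\frac12\Big],\qquad\tau_\eps=\frac{\theta^2\tau}{\eps}.
\]
\begin{itemize}
\item We have
\[
t_x(\eps)-t_x(1-\eps)\le70\,\tau_\eps^{\alpha}\,\max\big(t_x(1-\eps),\tau_\eps\big)^{1-\alpha}.
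\]
\item If $\rho_1>0$, then
\[
t_x(\eps)-t_x(1-\eps)\le\frac{\theta}{\rho_1}\Big(2+\frac12\ln\frac{\theta}{\eps^3}\Big).
\]
\item Along any sequence of such operators with $\kappa/\rho_2$ bounded, the product condition implies cutoff. In the worst case sense the two properties are equivalent.
\end{itemize}
\end{theorem}

Section 4 is devoted to the kinetic operator. The role of the curvature is played there by
\begin{equation}\label{rho}
\rho=\max_{\sigma\ge0}\frac{\min\big(m-\sigma^2,\ (\gamma+\sigma)^2-M\big)}{\gamma+2\sigma}.
\end{equation}
This number is non-negative exactly when $\gamma\ge\sqrt M-\sqrt m$, and positive exactly when $m>0$ and $\gamma>\sqrt M-\sqrt m$.

\begin{theorem}\label{T2}
Let $L$ be given by \eqref{kin}, with $\gamma\ge\sqrt M-\sqrt m$. Let $z\in\R^{2n}$ and $0<\eps<1/2$.
\begin{itemize}
\item We have
\[
t_z(\eps)-t_z(1-\eps)\le110\sqrt{\frac{\tau\,t_z(1-\eps)}{\eps}}+7\tau\ln\frac4\eps.
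\]
In particular, along any sequence of such operators and starting points, the product condition implies cutoff.
\item If $\rho>0$, then
\[
t_z(\eps)-t_z(1-\eps)\le\frac1\rho\Big(4+\frac32\ln\frac1\eps\Big).
\]
\end{itemize}
\end{theorem}

In view of the elliptic case, one may expect that the convexity of $U$ is enough and that the restriction on $\gamma$ comes from the method. We prove in Section 5 that the restriction is necessary, for all values of the parameters.

\begin{theorem}\label{T3}
Let $0\le m<M$ and $0<\gamma<\sqrt M-\sqrt m$. There are a smooth uniformly convex potential $U$ on $\R^4$ with $m\le\nabla^2U\le M$, a sequence of points $z_j$, and $\eps\in(0,1/2)$ such that
\[
\tau<\infty,\qquad t_{z_j}(1/4)\to\infty,\qquad\liminf_{j\to\infty}\frac{t_{z_j}(\eps)}{t_{z_j}(1-\eps)}>1.
\]
Thus the product condition holds and there is no cutoff.
\end{theorem}

The general scheme of Section 2 (concentration of $P_t(x,\cdot)$, regularization, spectral gap) is that of \cite{S,PS1}. In the degenerate case the concentration estimate involves directions that $\Gamma$ does not see, and these are the directions that the inequality of \cite{BB} controls. The value $\sqrt M-\sqrt m$ already appears in the work of Monmarch\'e \cite{Mo}, as the threshold for the contraction of synchronous couplings in a quadratic norm. Theorems \ref{T2} and \ref{T3} show that it is also the threshold for cutoff.

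\medskip

We close this introduction with some examples. If $\Gamma^Z=0$ and $\kappa=0$, then $\alpha=1/2$, and Theorem \ref{T1} gives back the orders of magnitude found in \cite{S}.

By \cite{BG}, the sub-Laplacian of a Sasakian manifold of dimension $2n+1$ with non-negative Tanaka-Webster Ricci curvature satisfies $\mathrm{CD}(0,n/2,1,\infty)$, so that $\theta\le3$. For \emph{every} sequence of compact manifolds of this kind, worst case cutoff is therefore equivalent to the product condition. This covers the compact quotients of the Heisenberg groups, which carry no Riemannian metric of non-negative Ricci curvature. It also covers the CR spheres $\mathbb S^{2n+1}$. In the usual normalization their spectral gap is $2n$ and is attained by $f=\langle x,\cdot\rangle$. We have $P_tf(x)=e^{-2nt}$, and by \eqref{var} below the variance of $f$ is at most $1/(2n)$ under $P_t(x,\cdot)$ and under $\mu$. Chebyshev's inequality gives $t_x(1/4)/\tau\ge\frac12\ln n-O(1)$, and cutoff follows.

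For the kinetic operator, fix $m>0$, $M$ and $\gamma>\sqrt M-\sqrt m$. The window is then bounded independently of the dimension, of the potential and of the starting point, and cutoff occurs as soon as the mixing time diverges. On the other hand, the fastest relaxation is obtained with a friction of order $\sqrt m$ \cite{CLW}. When $M/m$ is large this friction falls under Theorem \ref{T3}, so that tuning the dynamics for speed may destroy cutoff.

\section{Reverse log-Sobolev inequalities and the mixing window}

In this section $L$ belongs to one of the two classes above, $0<\eps<1/2$, and we assume $\tau<\infty$. By the semigroup property, $\|P_u-\mu\|_{L^2\to L^2}\le e^{1-u/\tau}$. The function $d_x$ is non-increasing, and it tends to $0$ because $P_t(x,\cdot)$ has a density for $t>0$.

We denote by $\mathcal A$ the set of smooth functions which are constant outside a compact set and satisfy $0<\inf f\le\sup f<1$. We write
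\[
\Ent_s(f)=P_s(f\ln f)-P_sf\ln P_sf,
\]
and $\Var_{t,x}$ for the variance under $P_t(x,\cdot)$. If $g$ is $C^1$ and bounded with a bounded gradient, It\^o's formula gives
\begin{equation}\label{var}
\Var_{t,x}(g)=2\int_0^tP_{t-r}\Gamma(P_rg)(x)\,dr.
\end{equation}

Reverse log-Sobolev inequalities will be used through the following estimate of Hamilton type (see \cite{Ha}).

\begin{lemma}\label{ham}
Let $\mathcal T$ be a quadratic form in the first derivatives and let $f\in\mathcal A$. If $P_sf\,\mathcal T(\ln P_sf)\le C\Ent_s(f)$, then
\[
\mathcal T\big(\sqrt{-\ln P_sf}\big)\le\frac C4,\qquad\mathcal T(P_sf)\le\frac C{2e}.
\]
\end{lemma}

\begin{proof}
Since $f\ln f\le0$, we have $\mathcal T(\ln P_sf)\le-C\ln P_sf$. We conclude by the chain rule and the bound $-y^2\ln y\le1/(2e)$.
\end{proof}

\begin{proposition}\label{window}
Let $x\in\M$ and $t,s,K>0$. Assume that $d_x(t)\le1-\eps$ and that
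\begin{equation}\label{conc}
\Var_{t,x}\big(\sqrt{-\ln P_sf}\big)\le K,\qquad f\in\mathcal A.
\end{equation}
Then
\[
t_x(\eps)\le t+s+\tau\Big(\frac{16K}\eps+3\ln\frac4\eps\Big).
\]
\end{proposition}

\begin{proof}
Let $\nu=P_t(x,\cdot)$ and $\nu_s=P_{t+s}(x,\cdot)$. By approximation in $L^1(\nu_s)$, \eqref{conc} extends to Borel functions with $0<\inf f$ and $f\le1$. Set
\[
\ell=\ln\frac4\eps,\qquad\Lambda=3\ell+\frac{32K}\eps.
\]
Let $A$ be the positive set in a Hahn decomposition of $\nu_s-e^\Lambda\mu$, so that $\mu(A)\le e^{-\Lambda}$. We first show that $\nu_s(A)\le\eps/2$.

Let $f=\max(\mathbf 1_A,e^{-\Lambda})$ and $\psi=\sqrt{-\ln P_sf}$, and consider
\[
B_1=\{P_sf\le e^{\ell-\Lambda}\},\qquad B_2=\{P_sf>\eps/4\}.
\]
Since $\mu(P_sf)\le2e^{-\Lambda}$, Markov's inequality gives $\mu(B_1)\ge1-\eps/2$. Hence $\nu(B_1)\ge\eps/2$. On $B_2$ we have $\psi<\sqrt\ell$, whereas on $B_1$
\[
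\psi\ge\sqrt{\Lambda-\ell}\ge\sqrt\ell+4\sqrt{K/\eps}.
\]
By \eqref{conc}, the $\nu$-average of $\psi$ over a set $B$ differs from $\nu(\psi)$ by at most $\sqrt{K/\nu(B)}$. If we had $\nu(B_2)\ge\eps/4$, the averages over $B_1$ and $B_2$ would thus differ by at most $(\sqrt2+2)\sqrt{K/\eps}$, which is impossible. Therefore
\[
\nu_s(A)\le\nu(P_sf)\le\nu(B_2)+\eps/4\le\eps/2.
\]

The restriction of $\nu_s$ to the complement of $A$ has a density $h\le e^\Lambda$, so that $\|h\|_2\le e^{\Lambda/2}$. For every Borel set $E$ and $u\ge0$ we get
\[
\big|\nu_s(P_u\mathbf 1_E)-\mu(E)\big|\le\nu_s(A)+\|h\|_2\|P_u\mathbf 1_E-\mu(E)\|_2\le\frac\eps2+\frac12e^{\Lambda/2+1-u/\tau}.
\]
For $u=\tau(16K/\eps+3\ell)$, the last exponential equals $e(\eps/4)^{3/2}\le\eps$.
\end{proof}

When the gradients decay exponentially, a simpler overlap argument applies. It is close to the one used in \cite{PS1}, see also \cite{PS2}.

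\begin{proposition}\label{window2}
Let $s,\rho>0$ and $K\ge1$. Assume that $\Gamma(P_{s+r}f)\le K\rho e^{-2\rho r}$ for all $r\ge0$ and $f\in\mathcal A$. Then for every $x\in\M$,
\[
t_x(\eps)-t_x(1-\eps)\le s+\frac1{2\rho}\ln\frac{4K}{\eps^3}.
\]
\end{proposition}

\begin{proof}
Let $f\in\mathcal A$, $u\ge0$ and $g=P_{s+u}f$. By \eqref{var}, $\Var_{t,y}(g)\le Ke^{-2\rho u}$ for all $t$ and $y$. The same bound holds for $\Var_\mu(g)$, as we see by letting $t\to\infty$ in
\[
\Var_\mu(g)=\int\Var_{t,y}(g)\,d\mu(y)+\Var_\mu(P_tg).
\]
Now let $t>t_x(1-\eps)$ and $\nu=P_t(x,\cdot)$. Normalizing $\nu\wedge\mu$, we obtain a probability measure $\pi$ with $\pi\le\nu/\eps$ and $\pi\le\mu/\eps$. By the Cauchy-Schwarz inequality, $\pi(g)$ is within $\sqrt{K/\eps}\,e^{-\rho u}$ of both $\nu(g)$ and $\mu(g)$. Taking the supremum over $f$ gives $d_x(t+s+u)\le2\sqrt{K/\eps}\,e^{-\rho u}$, and the result follows.
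\end{proof}

\section{Cutoff under the generalized curvature dimension inequality}

In this section $\M$ is compact and $L$ satisfies \eqref{CD} with $\rho_1\ge0$. By subellipticity, $L$ has a spectral gap, and $P_tf(x)$ is smooth on $[0,\infty)\times\M$ when $f$ is smooth.

\subsection{Gradient bounds}

We recall two results of \cite[Propositions 3.1 and 2.2]{BB}. For every smooth positive function $f$ and $s>0$,
\begin{equation}\label{rls}
P_sf\,\big(\Gamma+\rho_2s\Gamma^Z\big)(\ln P_sf)\le\frac1s\Big(1+\frac{2\kappa}{\rho_2}\Big)\Ent_s(f)\le\frac{2\theta}s\Ent_s(f).
\end{equation}
If $\rho_1>0$ and $\rho=\rho_1/\theta$, then for every smooth $g$,
\begin{equation}\label{expo}
\Big(\Gamma+\frac{\rho_2}\rho\Gamma^Z\Big)(P_rg)\le e^{-2\rho r}P_r\Big(\Gamma(g)+\frac{\rho_2}\rho\Gamma^Z(g)\Big).
\end{equation}

For $\rho_1=0$ we need to propagate the bound \eqref{rls} over times much longer than $s$. We use the interpolation of \cite{BB} with power weights.

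\begin{proposition}\label{power}
Let $\eta=\kappa/(\kappa+\rho_2)$. For $g\in C^\infty(\M)$, $s>0$ and $t\ge0$,
\[
\Gamma(P_tg)\le\Big(1+\frac ts\Big)^\eta P_t\big(\Gamma(g)+2\theta\rho_2s\,\Gamma^Z(g)\big).
\]
\end{proposition}

\begin{proof}
For positive functions $a$ and $b$ on $[0,t]$, consider
\[
\phi(r)=P_{t-r}\big(a(r)\Gamma(P_rg)+b(r)\Gamma^Z(P_rg)\big).
\]
Applying \eqref{CD} with $\nu=b/a$, and evaluating all the forms at $P_rg$, we find
\begin{align*}
\phi'&=P_{t-r}\big(a'\Gamma+b'\Gamma^Z-2a\Gamma_2-2b\Gamma_2^Z\big)\\
&\le P_{t-r}\Big(\Big(a'+2\kappa\frac{a^2}b\Big)\Gamma+(b'-2\rho_2a)\Gamma^Z\Big).
\end{align*}
Both coefficients vanish for
\[
a(r)=(1+r/s)^{-\eta},\qquad b(r)=2(\kappa+\rho_2)(s+r)a(r).
\]
Thus $a(t)\Gamma(P_tg)\le\phi(t)\le\phi(0)$, which is the claim.
\end{proof}

\begin{corollary}\label{subconc}
For $f\in\mathcal A$, $x\in\M$ and $s,t>0$,
\[
\Var_{t,x}\big(\sqrt{-\ln P_sf}\big)\le2\theta^2\,\frac ts\Big(1+\frac ts\Big)^\eta.
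\]
\end{corollary}

\begin{proof}
Let $\psi=\sqrt{-\ln P_sf}$. By \eqref{rls} and Lemma \ref{ham}, $(\Gamma+\rho_2s\Gamma^Z)(\psi)\le\theta/(2s)$. Proposition \ref{power} then gives $\Gamma(P_r\psi)\le\theta^2(1+r/s)^\eta/s$, and we apply \eqref{var}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Note that $\alpha=1/(2+\eta)$. Let $t>t_x(1-\eps)$, and set
\[
t'=\max(t,\tau_\eps),\qquad s=\tau_\eps^\alpha\,t'^{\,1-\alpha}\in[\tau_\eps,t'].
\]
By Corollary \ref{subconc}, \eqref{conc} holds with $K=4\theta^2(t'/s)^{1+\eta}$. For this value,
\[
\frac{16K\tau}\eps=64\,\tau_\eps\Big(\frac{t'}s\Big)^{1+\eta}=64s,\qquad3\tau\ln\frac4\eps\le\frac{4\tau}\eps\le4s.
\]
Proposition \ref{window} gives $t_x(\eps)\le t+69s$, and we let $t$ decrease to $t_x(1-\eps)$.

If $\rho_1>0$, let $\rho=\rho_1/\theta$ and $s=1/\rho$. By \eqref{rls}, Lemma \ref{ham} and \eqref{expo}, we have $\Gamma(P_{s+r}f)\le\theta\rho e^{-2\rho r}$ for $f\in\mathcal A$. The second assertion follows from Proposition \ref{window2}.

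For $\eps\le1/4$ we have $t_x(1-\eps)\le t_x(1/4)\le t_x(\eps)$. Under the product condition, the first assertion shows that the difference between the extreme terms is $o(t_x(1/4))$. This proves cutoff, and the same argument applies to $\tmix$. The converse is classical. Evaluating a first eigenfunction at a point where its modulus is maximal gives $\tmix(\eps)\ge\tau\ln(1/(2\eps))$. Worst case cutoff therefore forces $\liminf\tmix(1/4)/\tau\ge\ln(1/(2\eps))$ for every $\eps$. \qed

\section{Cutoff for the kinetic Langevin operator}

In this section $L$ is given by \eqref{kin}. The corresponding process solves
\[
dX_t=V_t\,dt,\qquad dV_t=-(\nabla U(X_t)+\gamma V_t)\,dt+\sqrt{2\gamma}\,dB_t.
\]
We denote by $\mathcal B$ the set of bounded $C^1$ functions with a positive infimum and a bounded gradient. Since the drift has a bounded derivative, $\mathcal B$ is stable under $P_t$. By H\"ormander's theorem, $P_tf(z)$ is smooth in $(t,z)$ for $t>0$.

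\subsection{Gradient bounds}

For $\omega>0$ we set
\[
k=\omega^2+\frac{\gamma^2}4,\qquad\delta=\sup_x\|\nabla^2U(x)-kI\|_{\mathrm{op}},\qquad\rho_\omega=\frac\gamma2-\frac\delta{2\omega}.
\]
We work in the coordinates $p=\omega x$, $q=v+\gamma x/2$. We denote by $D$ the gradient in these coordinates and by $\|\cdot\|$ their Euclidean norm. Thus $\Gamma(f)=\gamma|\nabla_qf|^2\le\gamma\|Df\|^2$. The Jacobian matrix $J$ of the drift $\mathbf b$ is given by
\begin{equation}\label{jac}
J\zeta=-\frac\gamma2\zeta+\omega\big(\zeta_q,\,-(I+S)\zeta_p\big),\qquad S=\frac{\nabla^2U-kI}{\omega^2}.
\end{equation}
The next lemma is a form of the contraction estimate of \cite{Mo}.

\begin{lemma}\label{contr}
We have $\langle\mathbf b(z)-\mathbf b(z'),z-z'\rangle\le-\rho_\omega\|z-z'\|^2$, and for $f\in\mathcal B$,
\[
\|DP_tf\|\le e^{-\rho_\omega t}P_t\|Df\|.
\]
Moreover $\rho_\omega\ge\rho$ for some $\omega\ge\gamma/2$, where $\rho$ is defined by \eqref{rho}.
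\end{lemma}

\begin{proof}
By \eqref{jac}, $\langle J\zeta,\zeta\rangle=-\frac\gamma2\|\zeta\|^2-\omega\langle S\zeta_p,\zeta_q\rangle\le-\rho_\omega\|\zeta\|^2$. This proves the first assertion. It also bounds the derivative of the stochastic flow by $e^{-\rho_\omega t}$, which proves the second one. Finally, for $\omega=\gamma/2+\sigma$, we have $k-\gamma\omega=\sigma^2$ and $k+\gamma\omega=(\gamma+\sigma)^2$. Since $\delta\le\max(k-m,M-k)$,
\[
(\gamma+2\sigma)\rho_\omega=\gamma\omega-\delta\ge\min\big(m-\sigma^2,(\gamma+\sigma)^2-M\big).\qedhere
\]
\end{proof}

\subsection{Reverse log-Sobolev inequalities}

We now follow the proof of \eqref{rls}, with a vertical direction that moves with time. The powers of time are those of H\'erau \cite{He}. Short time estimates of this kind are known (see \cite{GW,B}), but we need constants that are free of the parameters, and a version valid for all times.

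\begin{proposition}\label{short}
If $\delta\le2\omega^2$, then for $f\in\mathcal B$,
\[
\frac{\|DP_{1/\omega}f\|^2}{P_{1/\omega}f}\le175\,\frac\omega\gamma\,\Ent_{1/\omega}(f).
\]
\end{proposition}

\begin{proof}
For $0\le t<T=1/\omega$, let $u=P_{T-t}f$, $\xi=D\ln u$ and $r=\omega(T-t)\in(0,1]$. Consider
\[
\phi=u\,\langle A(r)\xi,\xi\rangle,\qquad\langle A(r)\xi,\xi\rangle=4r|\xi_q|^2+r|r\xi_p-2\xi_q|^2.
\]
We have $(\partial_t+L)u=0$ and $(\partial_t+L)Du=-J^*Du$. The function $(u,g)\mapsto\langle Ag,g\rangle/u$ is convex, so that
\[
(\partial_t+L)\phi\ge-\omega u\Big(\langle A'\xi,\xi\rangle+\frac2\omega\langle JA\xi,\xi\rangle\Big).
\]
Here $A\xi=(r^3\xi_p-2r^2\xi_q,\ -2r^2\xi_p+8r\xi_q)$. Using \eqref{jac}, $A\ge0$ and $\|I+S\|_{\mathrm{op}}\le3$, we get
\begin{align*}
\langle A'\xi,\xi\rangle&=3r^2|\xi_p|^2-8r\,\xi_p\cdot\xi_q+8|\xi_q|^2,\\
\frac2\omega\langle JA\xi,\xi\rangle&\le-4r^2|\xi_p|^2+16r\,\xi_p\cdot\xi_q+6\big(r^3|\xi_p|+2r^2|\xi_q|\big)|\xi_q|.
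\end{align*}
The sum is at most $-r^2|\xi_p|^2+14r|\xi_p||\xi_q|+20|\xi_q|^2\le69|\xi_q|^2$. Hence
\[
(\partial_t+L)\phi\ge-69\,\frac\omega\gamma\,u\,\Gamma(\ln u).
\]
The functions $\phi$ and $u\Gamma(\ln u)$ are bounded, and $\phi$ tends to $0$ uniformly as $t\to T$. It\^o's formula and a localization therefore give
\[
\phi|_{t=0}\le69\,\frac\omega\gamma\int_0^TP_t\big(u\,\Gamma(\ln u)\big)\,dt=69\,\frac\omega\gamma\,\Ent_T(f).
\]
It remains to observe that $A(1)\ge\frac25I$.
\end{proof}

\begin{corollary}\label{relax}
If $\delta\le2\omega^2$, then $\frac1{4\gamma}\le\tau<\infty$.
\end{corollary}

\begin{proof}
The measure $\mu$ is log-concave, so it satisfies a Poincar\'e inequality for the full gradient \cite{Bo}. We apply Proposition \ref{short} to $1+hg$, let $h\to0$ and integrate against $\mu$. This gives, for some constant $C$ and all $g\in C_0^\infty$,
\[
\Var_\mu(P_{1/\omega}g)\le C\big(\Var_\mu(g)-\Var_\mu(P_{1/\omega}g)\big).
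\]
Hence $\tau<\infty$. For the lower bound, the energy $H=U+|v|^2/2$ belongs to $L^2(\mu)$, with $\Var_\mu(H)\ge n/2$ and $LH=\gamma(n-|v|^2)$. Therefore
\[
\|P_tH-H\|_2\le\gamma t\sqrt{2n}\le2\gamma t\,\|H-\mu(H)\|_2,
\]
which yields $2\gamma\tau\ge1-e^{-1}$.
\end{proof}

\begin{corollary}\label{long}
Assume that $\omega\ge\gamma/2$ and $\rho_\omega\ge0$. For $s\ge1/\omega$ and $f\in\mathcal B$,
\[
\frac{\|DP_sf\|^2}{P_sf}\le\frac{350}{\gamma s}\Ent_s(f).
\]
\end{corollary}

\begin{proof}
We have $\delta\le\gamma\omega\le2\omega^2$. Let $N=\lfloor\omega s\rfloor\ge\omega s/2$, $f_j=P_{j/\omega}f$ and $e_j=P_{s-j/\omega}(f_j\ln f_j)$. For $1\le j\le N$, Lemma \ref{contr}, the Cauchy-Schwarz inequality and Proposition \ref{short} give
\[
\frac{\|DP_sf\|^2}{P_sf}\le P_{s-j/\omega}\Big(\frac{\|Df_j\|^2}{f_j}\Big)\le175\,\frac\omega\gamma\,(e_{j-1}-e_j).
\]
We sum over $j$ and note that $e_0-e_N\le\Ent_s(f)$ by Jensen's inequality.
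\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Choose $\omega\ge\gamma/2$ with $\rho_\omega\ge\rho\ge0$. Corollary \ref{relax} applies, and it gives $\tau<\infty$ and $1/\omega\le8\tau$. Let $t>t_z(1-\eps)$ and
\[
s=8\tau+53\sqrt{\tau t/\eps}.
\]
For $f\in\mathcal A$, Corollary \ref{long} and Lemma \ref{ham} show that $\psi=\sqrt{-\ln P_sf}$ satisfies $\gamma\|D\psi\|^2\le350/(4s)$. By Lemma \ref{contr}, $\Gamma(P_r\psi)$ obeys the same bound for all $r$. In view of \eqref{var}, \eqref{conc} holds with $K=175\,t/s$. Proposition \ref{window} now yields
\[
t_z(\eps)-t\le8\tau+\Big(53+\frac{2800}{53}\Big)\sqrt{\frac{\tau t}\eps}+3\tau\ln\frac4\eps.
\]
This implies the first bound, and cutoff follows from it as in Section 3.

If $\rho>0$, we take $s=1/\rho$, which is admissible because $\rho\le\gamma/2\le\omega$. The same three results give $\Gamma(P_{s+r}f)\le65\rho e^{-2\rho r}$, and Proposition \ref{window2} gives the second bound. \qed

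\section{Absence of cutoff below the critical friction}

In this section $0\le m<M$ and $0<\gamma<\sqrt M-\sqrt m$. We set
\[
k=\frac{m+M}2,\qquad\delta_0=\frac{M-m}2,\qquad\omega=\sqrt{k-\frac{\gamma^2}4}.
\]
The assumption means that $k-\gamma^2/2>\sqrt{mM}$. Since $\delta_0^2-\gamma^2\omega^2=(k-\gamma^2/2)^2-mM$ and $\delta_0\le k$, we have
\begin{equation}\label{range}
\gamma\omega<\delta_0<2\omega^2.
\end{equation}
We identify $\R^2$ with $\C$, and we measure pairs of a position and a velocity by the norm $\|(x,v)\|^2=\omega^2|x|^2+|v+\gamma x/2|^2$ of Section 4. We fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

The position will have two planar components. The first one is a clock that spirals towards the origin. It rotates an anisotropic well in which the second one moves. Such a rotating well is a classical source of instability. Here it amplifies the noise at one of two different rates, according to the direction that the second component takes at the beginning. The clock is built to die out faster than a free oscillator, so that this random choice affects the time needed to reach equilibrium.

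\subsection{A rotating well with two growth rates}

\begin{lemma}\label{well}
There are numbers $\Omega>0$ and $\lambda_+>\lambda_->0$, and a smooth function $Q$ on $\C$ with $Q(0)=0$, $\nabla Q(0)=0$ and $\sup\|\nabla^2Q\|_{\mathrm{op}}<\delta_0$, such that the vector field
\[
F(w,v)=\big(v-i\Omega w,\ -i\Omega v-\gamma v-kw-\nabla Q(w)\big)
\]
has the following property. For every $K>0$ there are non-empty open sets $O_+,O_-\subset\C^2$ and constants $c,C>0$ such that, whenever $1\le T'\le T$ and $\mathbf w$ is a $C^1$ curve on $[1,T']$ with
\[
\mathbf w_1\in O_\pm,\qquad\|\dot{\mathbf w}_t-F(\mathbf w_t)\|\le K(1+t)+\frac cT\|\mathbf w_t\|,
\]
one has $C^{-1}e^{\lambda_\pm t}\le\|\mathbf w_t\|\le Ce^{\lambda_\pm t}$ on $[1,T']$.
\end{lemma}

\begin{proof}
Fix $\delta_+\in(\gamma\omega,\delta_0)$, and define $\Omega>0$ by $\Omega^2=\omega^2-\delta_+^2/(4\omega^2)$, which is possible by \eqref{range}. Let $A_\delta$ be the real linear map to which $F$ reduces when $Q(w)=-\frac\delta2\operatorname{Re}(w^2)$, that is, when $\nabla Q(w)=-\delta\bar w$. In the variable $\xi=\lambda+\gamma/2$, its characteristic polynomial is
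\[
(\xi^2-\Omega^2+\omega^2)^2+4\Omega^2\xi^2-\delta^2.
\]
The roots are given by $\xi^2=-(\omega^2+\Omega^2)\pm\sqrt{4\omega^2\Omega^2+\delta^2}$. For $\delta=\delta_+$, the larger value is $\delta_+^2/(4\omega^2)>\gamma^2/4$. Hence, for $\delta$ near $\delta_+$, $A_\delta$ has one simple positive eigenvalue $\lambda(\delta)$, which is strictly increasing in $\delta$. Its other eigenvalues have real part at most $-\gamma/2$. An eigenvector for $\lambda(\delta)$ is of the form $(w,(\lambda(\delta)+i\Omega)w)$ with $|w|=1$, and may be chosen continuously in $\delta$.

Let $\mathbf e_+$ be such an eigenvector for $\delta_+$, with first component $w_+$. For $\delta_-<\delta_+$, set
\[
Q(w)=-\frac12\big(\delta_+-(\delta_+-\delta_-)\beta(w)\big)\operatorname{Re}(w^2),\qquad\beta(w)=\chi(|w|)\,\chi\Big(-4\frac{\operatorname{Re}(w\bar w_+)}{|w|}\Big).
\]
The function $\beta(w)\operatorname{Re}(w^2)$ has a bounded Hessian. We take $\delta_-$ so close to $\delta_+$ that $\sup\|\nabla^2Q\|_{\mathrm{op}}<\delta_0$ and that $A_{\delta_-}$ has an unstable eigenvector $\mathbf e_-$ whose first component satisfies $\operatorname{Re}(w_-\bar w_+)<-1/2$. Then $F=A_{\delta_\pm}$ far from the origin in a conic neighborhood of $\mathbf e_\pm$. We put $\lambda_\pm=\lambda(\delta_\pm)$.

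Fix a sign and drop it from the notation. Write $\mathbf w=y\mathbf e+\mathbf z$, with $y\in\R$ and $\mathbf z$ in the stable subspace of $A$. We equip this subspace with a Euclidean norm for which $\langle A\mathbf z,\mathbf z\rangle\le0$. There are $y_0>0$ and $\vartheta\in(0,1)$ such that $F=A$ on $\{y\ge y_0,\ |\mathbf z|\le\vartheta y\}$. For $y_*\ge2y_0$ let
\[
O=\{y_*<y<2y_*,\ |\mathbf z|<\vartheta y/2\}.
\]
Consider the largest interval $[1,t_*]$ on which
\[
|\mathbf z_t|\le\vartheta y_t\quad\text{and}\quad|\ln(y_t/y_1)-\lambda(t-1)|\le\ln2.
\]
On this interval $F(\mathbf w_t)=A\mathbf w_t$, and $h_t=\|\dot{\mathbf w}_t-F(\mathbf w_t)\|/y_t$ satisfies
\[
\int_1^{t_*}h_t\,dt\le C'\Big(\frac K{y_*}+c\Big),\qquad|(\ln y_t)'-\lambda|\le C'h_t,\qquad\Big(\frac{|\mathbf z_t|}{y_t}\Big)'\le C'h_t,
\]
where $C'$ depends only on $A$ and on the norms. If $y_*$ is large and $c$ is small, both inequalities defining $t_*$ are thus strict at $t_*$. Hence $t_*=T'$.
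\end{proof}

\subsection{A fast clock}

\begin{lemma}\label{clock}
Let $0<b<\gamma/2$. There are $\zeta\in\C$ with $a=-\operatorname{Re}\zeta>\gamma/2$, and a smooth function $U_0$ on $\C$ with $U_0(0)=0$, $\nabla U_0(0)=0$ and
\[
\|\nabla^2U_0-kI\|_{\mathrm{op}}\le\omega(\gamma-2b),
\]
such that $x(t)=e^{\zeta t}$ solves $\ddot x+\gamma\dot x+\nabla U_0(x)=0$ as long as $|x(t)|\ge2$.
\end{lemma}

\begin{proof}
For $\gamma/2<a\le\gamma$, let $\omega'=\sqrt{\omega^2+(a-\gamma/2)^2}$, $\zeta=-a+i\omega'$ and $\beta=\omega'(2a-\gamma)$. Then $\zeta^2+\gamma\zeta=-(k+i\beta)$. We set
\[
U_0(x)=\frac k2|x|^2+\beta\chi(|x|)|x|^2\Big(\sin\psi(x)-\frac{\omega'}{2a}\Big),\qquad\psi(x)=\arg x+\frac{\omega'}a\ln|x|.
\]
On the spiral $x=e^{\zeta t}$ we have $\psi=0$ modulo $2\pi$. Differentiating in polar coordinates gives $\nabla U_0(x)=(k+i\beta)x$ there, provided $|x|\ge2$. Finally $\|\nabla^2U_0-kI\|_{\mathrm{op}}\le C\beta$ with $C$ independent of $a$, and $\beta\to0$ as $a\to\gamma/2$.
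\end{proof}

By Lemma \ref{contr}, the drift associated with $U_0$ contracts the norm $\|\cdot\|$ at rate $b$.

\subsection{Construction of the potential}

We fix $0<b<\gamma/2$ with $\lambda_-/b<2\lambda_+/\gamma$, and take $a,\zeta,U_0$ from Lemma \ref{clock}. Since $a>\gamma/2$, we can find constants such that
\begin{equation}\label{const}
\lambda_+<\lambda_1<\lambda_2<a\ell,\qquad\max\Big(\ell,\frac{\lambda_-}b\Big)<\ell_1<\ell_2<\frac{2\lambda_+}\gamma.
\end{equation}
For a large parameter $T$, let
\[
r=e^{a\ell T},\qquad R=re^{aT},\qquad\bar X_t=e^{\zeta(t-T-\ell T)},\qquad\varphi(x)=\frac\Omega a\ln\frac R{|x|}.
\]
Thus $|\bar X_0|=R$, $|\bar X_T|=r$ and $\varphi(\bar X_t)=\Omega t$. Let
\[
\chi_T(y)=1-\chi\Big(1+\frac{\ln|y|-\lambda_1T}{(\lambda_2-\lambda_1)T}\Big).
\]
This function equals $1$ for $|y|\le e^{\lambda_1T}$ and $0$ for $|y|\ge e^{\lambda_2T}$. Its derivatives of order $j=1,2$ are $O(T^{-1}|y|^{-j})$. We define
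\[
W_T(x,y)=\chi\Big(\frac{|x|}r\Big)\Big(1-\chi\Big(\frac{|x|}{2R}\Big)\Big)\chi_T(y)\,Q\big(e^{-i\varphi(x)}y\big).
\]
On the support of $W_T$ we have $r\le|x|\le4R$ and $|y|/|x|\le e^{-(a\ell-\lambda_2)T}$, and each derivative in $x$ brings a factor $O(1/|x|)$. Consequently, with $C$ independent of $T$,
\begin{equation}\label{forces}
|\nabla W_T|\le C|y|,\qquad|\nabla_xW_T|\le C\,\frac{e^{2\lambda_2T}}{r}=Cre^{-2(a\ell-\lambda_2)T}.
\end{equation}
Moreover, up to an error $O(1/T)$, the Hessian of $W_T$ reduces to its block in $y$, and this block is a rotated value of $\nabla^2Q$ multiplied by a number in $[0,1]$.

Choose a sequence $T_j$ such that $T_{j+1}\ge4R(T_j)$, with $T_1$ so large that $r(T_j)>T_j$ for all $j$. The supports of the functions $W_{T_j}$ are then disjoint and locally finite. We set
\[
U(x,y)=U_0(x)+\frac k2|y|^2+\sum_{j\ge1}W_{T_j}(x,y).
\]
The Hessians of $U_0-\frac k2|x|^2$ and of $Q$ both have a supremum norm smaller than $\delta_0$. Increasing $T_1$ if necessary, we therefore have $\sup\|\nabla^2U-kI\|_{\mathrm{op}}<\delta_0$. Hence $U$ is uniformly convex and $m\le\nabla^2U\le M$. By \eqref{range} and Corollary \ref{relax}, $\tau<\infty$.

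We shall also use the geometric ergodicity of the Langevin equation \cite[Theorem 3.2]{MSH}. For a smooth uniformly convex potential with a bounded Hessian and with minimum $0$ at the origin, it provides constants $C,c>0$ such that
\begin{equation}\label{erg}
d_z(t)\le C(1+|z|^2)e^{-ct}.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

We write $T=T_j$, and we denote the process by $Z=(X,V,Y,V')$, where $V$ and $V'$ are the velocities of $X$ and $Y$. It starts from
\[
z_j=(\bar X_0,\zeta\bar X_0,0,0).
\]
For all $j$ it is driven by the same pair $(B,B')$ of independent planar Brownian motions. Let
\[
\Xi_t=\sqrt{2\gamma}\int_0^te^{-\gamma(t-s)}dB_s,\qquad\Xi'_t=\sqrt{2\gamma}\int_1^{\max(t,1)}e^{-\gamma(t-s)}dB'_s.
\]
Almost surely $|\Xi_t|+|\Xi'_t|=O(1+t)$. We set
\[
\mathbf X_t=(X_t,V_t-\Xi_t),\qquad\bar{\mathbf X}_t=(\bar X_t,\zeta\bar X_t),\qquad\mathbf Y_t=(Y_t,V'_t-\Xi'_t).
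\]
Then $\mathbf X$, and $\mathbf Y$ for $t\ge1$, solve the noiseless equations with the additional terms $\Xi_t$ and $\Xi'_t$ in the derivatives of the positions. We consider the times
\[
T^-=T-\frac{\ln4}a,\qquad T^+=T+\frac{\ln2}a,\qquad s_1=(1+\ell_1)T,\qquad s_2=(1+\ell_2)T.
\]
In Steps 1 to 3 the Brownian path is fixed and $j$ is large. The constants may depend on the path, but not on $j$.

\medskip

\noindent\emph{Step 1: the clock.} The terms $W_{T_i}$ with $i>j$ vanish for $|x|\le2R$. The terms with $i<j$ are supported in $\{|y|\le|x|\le T\}$, so by \eqref{forces} the force they exert is $O(T)$. The curve $\bar{\mathbf X}$ solves the noiseless equation for $U_0$, up to a bounded error when $|\bar X_t|\le2$. By the contraction at rate $b$, for $t\le s_2$ and as long as $|X_t|\le2R$,
\begin{equation}\label{dev}
\|\mathbf X_t-\bar{\mathbf X}_t\|\le CT+C\int_0^te^{-b(t-s)}|\nabla_xW_T(X_s,Y_s)|\,ds.
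\end{equation}
By the second bound in \eqref{forces}, this implies
\begin{equation}\label{close}
|X_t-\bar X_t|\le r/T^2.
\end{equation}
In particular $|X_t|$ does not reach $2R$, and both estimates hold on $[0,s_2]$. Since $|\bar X_{T^-}|=4r$ and $|\bar X_{T^+}|=r/2$, we obtain
\begin{align}
2r\le|X_t|\le2R\quad\text{and}\quad|\varphi(X_t)-\Omega t|\le C/T^2&\qquad\text{for }0\le t\le T^-,\label{on}\\
|X_t|<r&\qquad\text{for }T^+\le t\le s_2.\label{off}
\end{align}

\medskip

\noindent\emph{Step 2: the two events.} Let $(Y^0,V^0)$ be the solution, started from $0$, of
\[
dY^0=V^0dt,\qquad dV^0=-\big(kY^0+e^{i\Omega t}\nabla Q(e^{-i\Omega t}Y^0)+\gamma V^0\big)dt+\sqrt{2\gamma}\,dB'.
\]
By \eqref{on} and Gronwall's lemma, $\mathbf Y\to(Y^0,V^0)$ uniformly on $[0,1]$ as $j\to\infty$. The law of $(Y^0_1,V^0_1)$ has full support. Indeed, the solution depends continuously on the driving path, and any smooth curve $Y^0$ starting at rest from $0$ is produced by some smooth driving path.

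Choose $K$ such that the event
\[
G=\{\|(\Xi'_t,0)\|\le K(1+t)\text{ for all }t\}
\]
has positive probability, and let $O_\pm$ be given by Lemma \ref{well}. Since $G$ is independent of $(B'_t)_{t\le1}$, the events
\[
E_\pm=G\cap\big\{e^{-i\Omega}(Y^0_1,V^0_1)\in O_\pm\big\}
\]
have positive probability. They do not depend on $j$.

\medskip

\noindent\emph{Step 3: the second component.} Assume that $E_\pm$ occurs, and let $\mathbf w_t=e^{-i\Omega t}\mathbf Y_t$. For large $j$ we have $\mathbf w_1\in O_\pm$. For $1\le t\le T^-$, as long as $|Y_t|\le e^{\lambda_1T}$, \eqref{on} gives
\[
\|\dot{\mathbf w}_t-F(\mathbf w_t)\|\le K(1+t)+CT^{-2}\|\mathbf w_t\|.
\]
By Lemma \ref{well}, $\|\mathbf Y_t\|$ is then comparable to $e^{\lambda_\pm t}$. Since $\lambda_\pm<\lambda_1$, this remains true up to time $T^-$. The interval $[T^-,T^+]$ has a fixed length, and on it $\|\dot{\mathbf Y}_t\|\le C\|\mathbf Y_t\|+CT$ by \eqref{forces}. Hence
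\begin{equation}\label{size}
\sup_{t\le T^+}\|\mathbf Y_t\|\le Ce^{\lambda_\pm T},\qquad\|\mathbf Y_{T^+}\|\ge C^{-1}e^{\lambda_\pm T}.
\end{equation}
After time $T^+$, by \eqref{off}, $\mathbf Y$ is a damped oscillator of stiffness $k$ with a forcing $O(T)$. By \eqref{jac} with $S=0$, the free flow of this oscillator is $e^{-\gamma t/2}$ times an isometry. Thus
\begin{equation}\label{free}
\|\mathbf Y_t\|=e^{-\gamma(t-T^+)/2}\|\mathbf Y_{T^+}\|+O(T),\qquad T^+\le t\le s_2.
\end{equation}

On $E_+$, since $\lambda_+>\gamma\ell_2/2$, \eqref{size} and \eqref{free} show that $|Z_{s_2}|\to\infty$.

On $E_-$, since $\lambda_-<b\ell_1<\gamma\ell_1/2$, they show that $\|\mathbf Y_{s_1}\|=O(T)$. Moreover, by \eqref{forces}, \eqref{off} and \eqref{size}, $|\nabla_xW_T(X_s,Y_s)|$ is at most $Ce^{\lambda_-T}$ before $T^+$ and vanishes on $[T^+,s_2]$. Hence \eqref{dev} gives
\[
\|\mathbf X_{s_1}-\bar{\mathbf X}_{s_1}\|\le CT+Ce^{(\lambda_--b\ell_1)T}=O(T).
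\]
Finally $\bar{\mathbf X}_{s_1}\to0$, because $\ell_1>\ell$. Therefore $|Z_{s_1}|\le T^2$ on $E_-$ for large $j$.

\medskip

\noindent\emph{Step 4: conclusion.} By \eqref{close}, $|X_T|\to\infty$ almost surely. Since $\mu$ is a fixed measure, $d_{z_j}(T)\to1$, and so $t_{z_j}(1/4)\to\infty$. In the same way, Step 3 and Fatou's lemma give
\[
\liminf_{j\to\infty}d_{z_j}(s_2)\ge\mathbb P(E_+),\qquad\liminf_{j\to\infty}\mathbb P(|Z_{s_1}|\le T^2)\ge\mathbb P(E_-).
\]
By \eqref{erg}, $d_z(\sqrt T)\to0$ uniformly over $|z|\le T^2$. The Markov property at time $s_1$ then yields
\[
\limsup_{j\to\infty}d_{z_j}(s_1+\sqrt T)\le1-\mathbb P(E_-).
\]
Let $0<\eps<\min(\mathbb P(E_+),\mathbb P(E_-),1/2)$. For large $j$ we have $t_{z_j}(\eps)\ge s_2$ and $t_{z_j}(1-\eps)\le s_1+\sqrt T$. Consequently
\[
\liminf_{j\to\infty}\frac{t_{z_j}(\eps)}{t_{z_j}(1-\eps)}\ge\frac{1+\ell_2}{1+\ell_1}>1,
\]
which completes the proof. \qed

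\end{document}
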